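\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\Proof{\noindent{\it Proof -- }}
\def\FQSym{{\bf FQSym}}
\def\Sym{{\bf Sym}}
\def\<{\langle}
\def\>{\rangle}
\def\F{{\bf F}}
\def\G{{\bf G}}
\def\CC{{\bf C}}
\def\SG{{\mathfrak S}}
\def\SC{{\rm SC}}
\def\RC{{\rm RC}}
\def\std{{\rm std}}

\title[The cycle index basis and the binomial theorem]
{The cycle index basis\\ of noncommutative symmetric functions\\
and the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the product formula of Novelli, Thibon and Toumazet
for their cycle index basis of noncommutative symmetric functions. The dual
quasi-symmetric functions are written as sums of products of linear forms. One
binomial expansion shows that they form a basis over the integers, and a
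second one gives all the structure constants. The same two expansions yield
the recurrence for the basis and its description by a quotient of $\FQSym$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Cut a permutation $\sigma$ before each of its left-to-right maxima. The
lengths of the factors form its {\it saillance composition} $\SC(\sigma)$. For
example, $\sigma=31\cdot 625\cdot 7\cdot 84$ has $\SC(\sigma)=(2,3,1,2)$.
Reading the factors as cycles, one sees that the distribution of this statistic
refines the cycle index of the symmetric group.

Novelli, Thibon and Toumazet \cite{NTT} have lifted this distribution to the
quasi-symmetric functions
\begin{equation}\label{eq:def}
C_I=\sum_{\SC(\sigma)=I}F_{\RC(\sigma)},
\end{equation}
where $F$ is the fundamental basis and $\RC(\sigma)$ is the descent composition
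of $\sigma^{-1}$. For example,
\begin{equation}\label{eq:ex}
C_{111}=F_3,\quad C_{21}=F_{12},\quad C_{12}=F_{12}+F_{21},\quad
C_3=F_{21}+F_{111}.
\end{equation}
They show that the $C_I$ form a basis of $QSym$. Their main theorem
\cite[Theorem 5.5]{NTT} expresses the structure constants of the dual basis
$V'_I$ of noncommutative symmetric functions as products of binomial
coefficients. (Their $U_I$ and $V_I$ are the same two bases, indexed by the
complementary compositions.)

The proof in \cite{NTT}, the only one known to us, has four steps. The $C_I$
are lifted to the algebra $\FQSym$ of free quasi-symmetric functions, whose
self-duality is used to show that the lifts span a sub-coalgebra. An analysis
of recoils shows that \eqref{eq:def} is unitriangular for a suitable order.
The $V'_I$ are then identified with classes in a quotient of $\FQSym$. Finally,
the shifted shuffles of two permutations are counted, case by case, according
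to their saillances.

We shall see that these four steps can be replaced by two applications of the
binomial theorem, once \eqref{eq:def} has been written as a sum over words.
The complete proof, basis property included, occupies Sections \ref{sec:words}
to \ref{sec:prod}. It assumes only the definition of $QSym$ and its duality
with $\Sym$. The triangularity of \eqref{eq:def} is neither needed nor
reproved. Section \ref{sec:rec} and the appendix, which are not part of the
proof, recover some other results of \cite{NTT}.

Several of the ideas are borrowed. Passing from permutations to words, and
computing coproducts by doubling the alphabet, is the method of \cite{DHT}.
Cutting words at their weak left-to-right maxima is a standard device, used for
instance by Prodinger \cite{Pro}, and formula \eqref{eq:sum} below is what the
dendriform expression of \cite[Section 3]{NTT} becomes when written out in the
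variables. Grinberg \cite{Gri} has built the dual immaculate basis by
operators on power series, in the spirit of Section \ref{sec:basis}. The
contribution of this note lies in the two expansions \eqref{eq:bin1} and
\eqref{eq:bin2}. For recent work on other questions about compositions defined
by records, see \cite{CMO,GV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The saillances of a word}\label{sec:words}

We work over $\mathbb Z$. Let $X$ be a totally ordered set of commuting
variables, and put
\begin{equation}
p_1(X)=\sum_{z\in X}z,\qquad s(x)=s_X(x)=\sum_{z\in X,\ z<x}z .
\end{equation}
We write $|I|$ and $\ell(I)$ for the sum and the length of a composition $I$,
and set $C_\emptyset=1$. The {\it truncations} of $I$ are the empty composition
and the compositions $(i_1,\ldots,i_{r-1},k)$ with $1\le r\le\ell(I)$ and
$1\le k\le i_r$. For $0\le m\le |I|$, exactly one of them has sum $m$. It is
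denoted by $I[m]$.

Call a position $t$ a {\it saillance} of a word $w=w_1\cdots w_n$ over $X$ if
$w_t\ge w_u$ for all $u<t$, and let $\SC(w)$ list the lengths of the factors
obtained by cutting $w$ before each saillance. This depends only on the
inversions of $w$. Hence $\SC(w)=\SC(\std(w))$, where $\std(w)$ is the
permutation with the same inversions as $w$.

Now, $\std(w)=\sigma$ means that
$w_{\sigma^{-1}(1)}\le\cdots\le w_{\sigma^{-1}(n)}$, with strict inequalities at
the descents of $\sigma^{-1}$. These are the inequalities defining
$F_{\RC(\sigma)}$, so that \eqref{eq:def} reads
\begin{equation}\label{eq:words}
C_I(X)=\sum_{\SC(w)=I}w_1w_2\cdots w_n .
\end{equation}

\begin{proposition}
For $I=(i_1,\ldots,i_r)$,
\begin{equation}\label{eq:sum}
C_I(X)=\sum_{x_1\le\cdots\le x_r\ {\rm in}\ X}
x_1s(x_1)^{i_1-1}\cdots x_rs(x_r)^{i_r-1}.
\end{equation}
For a composition $L$ of $m$ and $d\ge0$,
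\begin{equation}\label{eq:p1}
C_L\,p_1^d=\sum_{|I|=m+d,\ I[m]=L}C_I .
\end{equation}
\end{proposition}

\Proof
A word has saillance composition $I$ iff it consists of letters
$x_1\le\cdots\le x_r$, each $x_t$ being followed by $i_t-1$ arbitrary letters
smaller than $x_t$. This is \eqref{eq:sum}. The prefix of length $m$ of such a
word has saillance composition $I[m]$. Thus, both sides of \eqref{eq:p1} are
the sum of the words of length $m+d$ whose prefix of length $m$ has saillance
composition $L$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An integral basis of $QSym$}\label{sec:basis}

For $J=(j_1,\ldots,j_r)$, let
\begin{equation}
E_J=\sum_{x_1\le\cdots\le x_r}x_1^{j_1}\cdots x_r^{j_r}.
\end{equation}
These are Hoffman's essential quasi-symmetric functions \cite{Hof}. They form a
basis of $QSym$, since $E_J$ is the monomial function $M_J$ plus the sum of the
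$M_H$ with $H$ strictly coarser than $J$.

\begin{proposition}
The $C_I$ form a $\mathbb Z$-basis of $QSym$.
\end{proposition}

\Proof
Let $X_{\le x}=\{z\in X\,|\,z\le x\}$, and set, for $f\in QSym$ and $k\ge1$,
\begin{equation}
B_kf=\sum_{x\in X}f(X_{\le x})\,x\,s(x)^{k-1},\qquad
T_kf=\sum_{x\in X}f(X_{\le x})\,x^k .
\end{equation}
Then $B_kC_I=C_{I,k}$ by \eqref{eq:sum}, and $T_kE_J=E_{J,k}$. Expanding
$x^k=x\,(p_1(X_{\le x})-s(x))^{k-1}$, we get
\begin{equation}\label{eq:bin1}
T_kf=\sum_{j=1}^k(-1)^{j-1}\binom{k-1}{j-1}B_j(f\,p_1^{k-j}).
\end{equation}
The $\mathbb Z$-span of the $C_I$ is stable under the $B_j$, and under
multiplication by $p_1$ by \eqref{eq:p1}. It is therefore stable under the
$T_k$. As it contains $1$, it contains all the $E_J$, and is the whole of
$QSym$. In each degree, the number of $C_I$ is equal to the rank, so that they
form a basis.
\qed

\medskip
For example,
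\begin{equation}
E_3=T_3(1)=B_1(p_1^2)-2B_2(p_1)+B_3(1)=C_{111}+C_{21}-2C_{12}+C_3,
\end{equation}
which by \eqref{eq:ex} is indeed $F_3-F_{12}-F_{21}+F_{111}=M_3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The product rule in $\Sym$}\label{sec:prod}

Let $X+Y$ be the disjoint union of two infinite ordered alphabets, the letters
of $X$ being smaller than those of $Y$. The algebra $\Sym$ is the graded dual
of $QSym$ for the coproduct $f\mapsto f(X+Y)$ \cite{NCSF1,MR}. Thus, if $V'_I$
is the dual basis of $C_I$, the coefficient of $V'_K$ in $V'_IV'_J$ is that of
$C_I(X)C_J(Y)$ in $C_K(X+Y)$.

\begin{theorem}[{\cite[Theorem 5.5]{NTT}}]\label{th:main}
Let $I$, $J=(j_1,\ldots,j_p)$ and $K=(k_1,\ldots,k_q)$ be compositions with
$|K|=|I|+|J|$, and let $r=q-p$. The coefficient of $V'_K$ in $V'_IV'_J$ is
\begin{equation}
\prod_{t=1}^p\binom{k_{r+t}-1}{j_t-1}
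\end{equation}
if $r\ge 0$ and $(k_1,\ldots,k_r)$ is a truncation of $I$, and is zero
otherwise.
\end{theorem}

Spelled out, the condition is that either $r=0$, or $0<r\le\ell(I)$,
$(k_1,\ldots,k_{r-1})=(i_1,\ldots,i_{r-1})$ and $k_r\le i_r$.

\medskip
\Proof
On $X+Y$, the sum of the letters smaller than $x\in X$ is still $s_X(x)$, while
for $y\in Y$ it is $p_1(X)+s_Y(y)$. In the sum \eqref{eq:sum} for $C_K(X+Y)$,
the first $r$ summation variables lie in $X$ and the last $p$ in $Y$, for some
$r+p=q$. Hence,
\begin{equation}
C_K(X+Y)=\sum_{r+p=q}C_{k_1,\ldots,k_r}(X)
\sum_{y_1\le\cdots\le y_p}\ \prod_{t=1}^p
y_t\bigl(p_1(X)+s_Y(y_t)\bigr)^{k_{r+t}-1}.
\end{equation}
By the binomial theorem and \eqref{eq:sum}, this is
\begin{equation}\label{eq:bin2}
\sum_{r+p=q}\ \sum_{\substack{J=(j_1,\ldots,j_p)\\ 1\le j_t\le k_{r+t}}}
\left(\prod_{t=1}^p\binom{k_{r+t}-1}{j_t-1}\right)
C_{k_1,\ldots,k_r}(X)\,p_1(X)^{d}\,C_J(Y),
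\end{equation}
where $d=\sum_t(k_{r+t}-j_t)$. By \eqref{eq:p1}, $C_{k_1,\ldots,k_r}\,p_1^d$ is
the sum of the $C_I$ of degree $|K|-|J|$ such that $(k_1,\ldots,k_r)$ is a
truncation of $I$.
\qed

\medskip
For example, writing $f\otimes g$ for $f(X)g(Y)$, the terms $r=2,1,0$ of
$C_{22}(X+Y)$ are
\begin{equation}
\begin{gathered}
C_{22}\otimes 1,\qquad C_2p_1\otimes C_1+C_2\otimes C_2,\\
p_1^2\otimes C_{11}+p_1\otimes(C_{12}+C_{21})+1\otimes C_{22},
\end{gathered}
\end{equation}
with $C_2p_1=C_3+C_{21}$ and $p_1^2=C_2+C_{11}$. Similarly, the coefficient $6$
of $V'_{51}$ in $V'_2V'_{31}$ is that of $p_1^2s^2$ in $(p_1+s)^4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A recurrence, and the elementary basis}\label{sec:rec}

The recurrence of \cite[Corollary 5.3]{NTT} turns out to be the transpose of
\eqref{eq:bin1}. Recall that the $S^H$ are dual to the $M_H$, and that the
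elementary functions are $\Lambda_k=\sum_{|H|=k}(-1)^{k-\ell(H)}S^H$
\cite{NCSF1}.

\begin{proposition}
If $I$ is a composition of $n$ with last part $j$, then
\begin{equation}\label{eq:rec}
V'_I=\sum_{k=j}^n(-1)^{k-j}\binom{k-1}{j-1}V'_{I[n-k]}\Lambda_k .
\end{equation}
In particular, $V'_n=\Lambda_n$.
\end{proposition}

\Proof
The alternating sum over the coarsenings of $J$ gives
$\<\Lambda_k,E_J\>=(-1)^{k-1}\delta_{J,(k)}$. Since
$E_J(X+Y)=\sum E_{J'}(X)E_{J''}(Y)$, summed over the factorisations $J=J'J''$,
the dual basis of $E_J$ is $(-1)^{|J|-\ell(J)}\Lambda^J$. Thus,
\begin{equation}\label{eq:VL}
V'_I=\sum_{|J|=n}(-1)^{n-\ell(J)}\<V'_I,E_J\>\Lambda^J .
\end{equation}
For $f$ homogeneous of degree $n-k$, we have
\begin{equation}
\<V'_I,T_kf\>=(-1)^{j-1}\binom{k-1}{j-1}\<V'_{I[n-k]},f\>,
\end{equation}
as one sees from \eqref{eq:bin1} and \eqref{eq:p1} by taking $f=C_L$. It remains
to write $J=(H,k)$ and $E_J=T_kE_H$ in \eqref{eq:VL}, and to sum over $H$.
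\qed

\medskip
Iterating \eqref{eq:rec}, and denoting by $a_t$ the last part of
$I[j_1+\cdots+j_t]$, we obtain
\begin{equation}
V'_I=\sum_{|J|=n}
\left(\prod_{t=1}^{\ell(J)}(-1)^{j_t-a_t}\binom{j_t-1}{a_t-1}\right)\Lambda^J .
\end{equation}
For example,
\begin{equation}
V'_{21}=\Lambda^{21}-\Lambda^{12}+\Lambda_3,\qquad
V'_{22}=\Lambda^{22}-2\Lambda^{13}+3\Lambda_4,
\end{equation}
which are the entries $V_{12}$ and $V_{121}$ of the tables of \cite{NTT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: the quotient of $\FQSym$}

The quotient on which the original proof relies can now be obtained as a
consequence of our computation.

\subsection{Noncommuting variables}

Let $A$ be an infinite ordered alphabet of noncommuting letters. Recall from
\cite{DHT} that $\FQSym$ has the basis $\G_\sigma=\sum_{\std(w)=\sigma}w$, and
that its coproduct is $\Delta f=f(A+A')$, where $A'$ is a copy of $A$ whose
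letters commute with those of $A$. For the pairing
$\<\F_\sigma,\G_\tau\>=\delta_{\sigma\tau}$, where
$\F_\sigma=\G_{\sigma^{-1}}$, this coproduct is adjoint to the product.

\begin{proposition}[{\cite[Section 5]{NTT}}]
The linear map $\rho:\F_\sigma\mapsto V'_{\SC(\sigma)}$ is a morphism of
algebras from $\FQSym$ onto $\Sym$. Its kernel is spanned by the
$\F_\sigma-\F_\tau$ with $\SC(\sigma)=\SC(\tau)$.
\end{proposition}

\Proof
The element $\CC_I=\sum_{\SC(\sigma)=I}\G_\sigma$ is the sum \eqref{eq:words}
taken over $A$. The proofs of \eqref{eq:sum}, \eqref{eq:p1} and \eqref{eq:bin2}
never exchange two letters of the same alphabet. Hence, the coproducts of
$\CC_K$ and of $C_K$ have the same coefficients. Since
$\rho(f)=\sum_K\<f,\CC_K\>V'_K$,
\begin{equation}
\rho(fg)=\sum_K\<f\otimes g,\Delta\CC_K\>V'_K
=\sum_{I,J}\<f,\CC_I\>\<g,\CC_J\>V'_IV'_J=\rho(f)\rho(g).
\end{equation}
The other assertions hold because $\rho$ maps a basis onto a basis.
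\qed

\subsection{The pattern-replacement relation}

Let $\equiv$ be the equivalence on permutations generated by $321\equiv231$ and
$312\equiv132$, applied to three adjacent letters. In other words,
$cab\equiv acb$ whenever $c$ is greater than $a$ and $b$. Its mirror image has
been studied by Kuszmaul \cite{Kus}. The following is
\cite[Proposition 5.1]{NTT}, with the inverses indicated in the appendix of
that paper.

\begin{proposition}
For $\sigma,\tau\in\SG_n$, $\SC(\sigma)=\SC(\tau)$ iff
$\sigma^{-1}\equiv\tau^{-1}$.
\end{proposition}

\Proof
The saillances of $\sigma$ are the right-to-left minima of $\sigma^{-1}$, that
is, its letters having no smaller letter to their right. Exchanging $a$ and $c$
in $cab$ could only change the status of $c$, which is followed by $b$ in both
words. So equivalent permutations have the same right-to-left minima.

Conversely, take two permutations with the same right-to-left minima. If $n$ is
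one of these, it is the last letter of both. If not, it is the last letter of
neither, and $anb\equiv nab$ brings it to the front of both. In each case, the
remaining factors are permutations of size $n-1$ with the same right-to-left
minima, which are equivalent by induction.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{CMO} {\sc E. Chen, M. Mogielnicki}, and {\sc K. Ono},
{\it Record compositions of alternating permutations and noncommutative
symmetric functions}, arXiv:2607.12873.

\bibitem{DHT} {\sc G. Duchamp, F. Hivert}, and {\sc J.-Y. Thibon},
{\it Noncommutative symmetric functions VI: free quasi-symmetric functions and
related algebras}, Internat. J. Algebra Comput. {\bf 12} (2002), 671--717.

\bibitem{NCSF1} {\sc I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc,
V. S. Retakh}, and {\sc J.-Y. Thibon},
{\it Noncommutative symmetric functions}, Adv. Math. {\bf 112} (1995),
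218--348.

\bibitem{Gri} {\sc D. Grinberg},
{\it Dual creation operators and a dendriform algebra structure on the
quasisymmetric functions}, Canad. J. Math. {\bf 69} (2017), 21--53.

\bibitem{GV} {\sc D. Grinberg} and {\sc E. A. Vassilieva},
{\it The left-to-right minima basis of the group algebra of the symmetric group
(updated version)}, arXiv:2601.02952.

\bibitem{Hof} {\sc M. E. Hoffman},
{\it Algebraic aspects of multiple zeta values}, arXiv:math/0309425.

\bibitem{Kus} {\sc W. Kuszmaul},
{\it Counting permutations modulo pattern-replacement equivalences for
three-letter patterns}, Electron. J. Combin. {\bf 20}(4) (2013), \#P10.

\bibitem{MR} {\sc C. Malvenuto} and {\sc C. Reutenauer},
{\it Duality between quasi-symmetric functions and the Solomon descent
algebra}, J. Algebra {\bf 177} (1995), 967--982.

\bibitem{NTT} {\sc J.-C. Novelli, J.-Y. Thibon}, and {\sc F. Toumazet},
{\it A noncommutative cycle index and new bases of quasi-symmetric functions
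and noncommutative symmetric functions}, arXiv:1804.01762.

\bibitem{Pro} {\sc H. Prodinger},
{\it Combinatorial problems related to geometrically distributed random
variables}, S\'em. Lothar. Combin. {\bf 30} (1993), B30b.

\end{thebibliography}

\end{document}
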